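\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[numbers]{natbib}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\NB}{NB}
\DeclareMathOperator{\Err}{Err}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Rea}{\operatorname{Re}}
\newtheorem{algorithm}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\title{Negative binomial count splitting with unknown overdispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Negative binomial count splitting turns one single-cell RNA sequencing matrix into independent training and test matrices, provided that the overdispersion of every gene is known. We remove this requirement when the $n$ cells fall into finitely many clusters, with unknown labels and unknown means. After withholding a random fraction $\rho$ of the cells, we split the others so that the folds for all $p$ genes are jointly within total variation distance $Cpe^{-cn}$ of independent negative binomial matrices. This is possible when $\rho$ exceeds an explicit ratio of Fisher informations. Below that ratio, no procedure has vanishing error. If a large enough share of each count is discarded, then withholding $O(\log p)$ cells suffices, and none need be withheld when $p\log n=o(n)$. Some restriction on the means is necessary: without one, every exactly independent split assigns each entry to at most one fold.
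\end{abstract}

\section{Introduction}

The output of a single-cell RNA sequencing (scRNA-seq) experiment is a table $X\in\mathbb Z_{\ge0}^{n\times p}$ of molecule counts, with a row for each cell and a column for each gene. A standard model is
\begin{equation}\label{eq:model}
X_{ij}\overset{\mathrm{ind.}}{\sim}\NB(\mu_{ij},b_j),
\end{equation}
where $\NB(\mu,b)$ has mean $\mu$ and variance $\mu+\mu^2/b$. The means carry latent structure, such as cell type. An analyst who has estimated this structure will often want a second, independent look at the same cells.

\begin{example}\label{ex:k}
The analyst has fitted several numbers of clusters, and wishes to compare their prediction errors.
\end{example}
\begin{example}\label{ex:de}
The analyst has fitted two clusters, and wishes to test whether a gene differs between them.
\end{example}

Neufeld, Popp, Gao, Battle and Witten \cite{nbcs} handle both examples by dividing every count into independent negative binomial parts. Their main theorem requires the true values of $b_1,\dots,b_p$. In their applications these are replaced by estimates, to which the theorem does not apply.

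A more accurate estimate is not by itself a remedy. The split of each cell carries information about $b_j$, so an error of order $n^{-1/2}$ changes the joint law of $n$ splits by an amount that does not vanish. Moreover, there are thousands of genes over which such errors can accumulate.

In this paper, we do not plug in an estimate of $b_j$. Instead, we use some of the cells to estimate \emph{the probability of each possible split}, with exponentially small bias. We prove that, up to an exponentially small exception, these estimates are nonnegative as soon as those cells contain more information about $b_j$ than the splits do. We can therefore sample from them. The same comparison of informations turns out to be necessary.

Section~\ref{sec:background} reviews earlier work and specifies the cluster model. Section~\ref{sec:main} gives the algorithm, the sharp threshold, the obstruction for unrestricted means, and a variant that withholds few or no cells. Section~\ref{sec:example} evaluates the thresholds for lowly expressed genes, and Section~\ref{sec:disc} describes what remains open.

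\section{Background}\label{sec:background}

\subsection{A review of count splitting}

Fix $M\ge2$ and positive numbers $\epsilon_1,\dots,\epsilon_M$ with sum one. Write $(b)_x=b(b+1)\cdots(b+x-1)$. A \emph{split} of a count $x$ is a vector $z\in\mathbb Z_{\ge0}^M$ with sum $x$. The Dirichlet-multinomial law on splits is
\[
q_b(z\mid x)=\frac{x!}{(b)_x}\prod_{m=1}^M\frac{(\epsilon_mb)_{z_m}}{z_m!}.
\]

\begin{theorem}[{\cite[Theorem 2]{nbcs}; see also \cite{joe,thinning}}]\label{thm:old}
Under \eqref{eq:model}, draw $(X^{(1)}_{ij},\dots,X^{(M)}_{ij})$ from $q_{b_j}(\cdot\mid X_{ij})$, independently over $i$ and $j$. Then all of the $X_{ij}^{(m)}$ are independent, and $X_{ij}^{(m)}\sim\NB(\epsilon_m\mu_{ij},\epsilon_mb_j)$.
\end{theorem}

A wrong value of $b_j$ makes the folds correlated \cite[Theorem 4]{nbcs}. Dharamshi et al.\ show that thinning rests on sufficiency \cite{generalized}, and that it is impossible for a Bernoulli variable \cite{generalized} and for one multivariate Gaussian with unknown covariance \cite{gaussians}. For the negative binomial with both parameters unknown, Table 1 of \cite{discussion} lists the question as not yet considered. Hivert et al.\ \cite{hivert} argue that thinning clustered data is circular, because the scale parameters cannot be estimated without the clusters.

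Other approaches change the goal. Data fission \cite{fission} and orthogonalization \cite{orth} work with dependent pieces, while score thinning \cite{score} gives asymptotic inference for penalized M-estimators. We know of no earlier result that recovers the conclusion of Theorem~\ref{thm:old}, even asymptotically, when every $b_j$ must be learned from $X$.

\subsection{Simulation with an unknown parameter}

Our construction draws on several ideas from outside this literature. A Bernoulli factory uses coins of unknown bias to simulate a coin whose bias is a function of theirs \cite{keane,nacu}. Fisher information bounds the cost of a factory from below \cite{huber,mendo}, and also governs simulation to first order at a single parameter value \cite{tangent}. Our first lower bound uses local asymptotic normality in the way that \cite{cloning} does for the problem of enlarging a sample; see also \cite{amplification}.

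Lou, Bresler and Pananjady \cite{lou} transform one statistical model into another by finding a signed kernel and removing its negative part, and we follow that strategy. Unbiased estimation of an approximating polynomial under Poisson sampling is a familiar device in functional estimation \cite{wuyang}. The new ingredient is a saddlepoint argument, in the tradition of \cite{daniels}, which gives positivity all the way up to the information bound.

\subsection{The cluster model}

Consider one gene, with overdispersion $b$. Let $\nu_1<\dots<\nu_k$ be the distinct values among its $n$ means, and let $w_1,\dots,w_k$ be their relative frequencies. We call $\theta=(b,\nu,w)$ the \emph{profile} of the gene. Allowing arbitrary positive weights with sum one, the profiles with $k$ values form an open set $\mathcal M_k$ of dimension $2k$.

We assume that every gene has its profile in a known compact subset $\Theta$ of the disjoint union $\bigsqcup_k\mathcal M_k$. Thus the parameters are bounded, distinct means are separated, and no group is vanishingly rare. The value of $k$, the profile, and the assignment of means to cells are unknown, and may vary between genes. Genes with $k=1$ are the null genes of Example~\ref{ex:de}.

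Two informations will be compared. For $\alpha\in(0,1]$, let $\mathcal I_\alpha(\theta)$ be the Fisher information matrix of the mixture $P_{\theta,\alpha}=\sum_gw_g\NB(\alpha\nu_g,\alpha b)$, viewed as a model indexed by $\mathcal M_k$. Define
\[
I_\alpha(\theta)=\frac1{[\mathcal I_\alpha(\theta)^{-1}]_{bb}},\qquad
J(x,b)=\sum_zq_b(z\mid x)\{\partial_b\log q_b(z\mid x)\}^2,\qquad
\bar J(\theta)=\sum_xP_{\theta,1}(x)J(x,b).
\]
Here $I_1$ is the efficient information about $b$ in one unlabeled count, and $\bar J$ is the extra information created by splitting that count. Both are positive, finite and continuous (Appendix~\ref{app:prelim}).

\section{Count splitting with unknown overdispersion}\label{sec:main}

The proofs for this section are in Appendices~\ref{app:main} and~\ref{app:other}.

A \emph{procedure that withholds $n_0$ cells} draws a uniformly random set $A$ of $n_0$ cells, independently of $X$. It then uses all of $X$, and auxiliary randomness, to produce $M$ folds for the cells outside $A$. It may depend on $\Theta$ but not on the parameters. Its error is
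\begin{equation}\label{eq:err}
\E_A\,\TV\Big(\text{law of the folds given }A,\ \bigotimes_{i\notin A}\bigotimes_{j=1}^p\bigotimes_{m=1}^M\NB(\epsilon_m\mu_{ij},\epsilon_mb_j)\Big).
\end{equation}
Let $\Err_n$ be the supremum of \eqref{eq:err} over all $(\mu,b)$ whose profiles lie in $\Theta$.

The cluster labels are fixed in \eqref{eq:err}, so the target is independence conditional on the true clusters. In Example~\ref{ex:k}, the expectation of any loss with values in $[0,1]$ is within $\Err_n$ of its value under Theorem~\ref{thm:old}. In Example~\ref{ex:de}, the Type 1 error rate rises by at most $\Err_n$, whatever clustering method is used. These guarantees require that the withheld counts not be reused.

\subsection{Algorithm and main result}

Genes are treated one at a time. If $f$ is analytic near $a\in\mathbb R^d$, let $f_D$ be its Taylor polynomial of degree $D$ at $a$. Expand $f_D(\lambda)$ in monomials, and replace each power $\lambda_l^h$ by $N_l(N_l-1)\cdots(N_l-h+1)/s^h$. The result, denoted by $\hat f(N)$, is unbiased for $f_D(\lambda)$ when $N_l\overset{\mathrm{ind.}}{\sim}\mathrm{Poisson}(s\lambda_l)$.

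\begin{algorithm}[Count splitting with reference counts]\label{alg}
Start with reference counts $Y_1,\dots,Y_{n_0}$ in random order, counts $x_1,\dots,x_{n_1}$ to be split, and a small $\delta>0$.
\begin{enumerate}
\item Use the first $\lfloor\delta n_0/8\rfloor$ reference counts to locate the profile roughly. This selects, from a finite list, a number of bins $d$, a probability vector $a$, a degree $D$, and an analytic function $\beta$ that recovers $b$ from bin probabilities near $a$. The list is constructed in Appendix~\ref{app:ref}.
\item Let $s=(1-\delta/4)n_0$. Take a $\mathrm{Poisson}(s)$ number of the remaining reference counts, and let $N$ be their histogram over the bins $0,1,\dots,d-2$ and ``at least $d-1$''. If too few counts remain, return an arbitrary split.
\item Write $F_{z_1,\dots,z_i}(\lambda)=\prod_{i'\le i}q_{\beta(\lambda)}(z_{i'}\mid x_{i'})$. For $i=1,\dots,n_1$, draw the split $z_i$ of $x_i$ with probability proportional to $\max\{\hat F_{z_1,\dots,z_i}(N),0\}$.
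\end{enumerate}
\end{algorithm}

Step 3 is well defined, because the sum of $\hat F_{z_1,\dots,z_i}$ over $z_i$ is $\hat F_{z_1,\dots,z_{i-1}}$, which is positive by induction. For fixed $d$ and $M$, this step takes a number of arithmetic operations that is polynomial in $n_0$, $n_1$ and the largest count.

Our main result identifies the fraction of cells that must be withheld as
\[
\rho^*(\theta)=\frac{\bar J(\theta)}{\bar J(\theta)+I_1(\theta)}\in(0,1).
\]

\begin{theorem}\label{thm:main}
Fix $\rho\in[0,1)$, and consider procedures that withhold $\lceil\rho n\rceil$ cells.
\begin{enumerate}
\item[(a)] Suppose that $\rho>\max_\Theta\rho^*$. Apply Algorithm~\ref{alg} to each gene, with the withheld cells as reference and $\delta$ small enough. Then the folds sum to the observed counts, and
\[
\Err_n\le Cpe^{-cn}\quad\text{for all $n$ and $p$},
\]
where $c,C>0$ depend only on $\Theta$, $\rho$ and $\epsilon_1,\dots,\epsilon_M$.
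\item[(b)] If $\rho<\rho^*(\theta)$ at an interior point $\theta$ of $\Theta$, then every sequence of procedures has $\liminf_n\Err_n>0$.
\item[(c)] If $\Theta$ has an interior point, then there is a constant $C'$ such that, for large $n$, every procedure whose folds sum to the observed counts has $\Err_n\ge e^{-C'n}$.
\end{enumerate}
\end{theorem}

When $\Theta$ is the closure of its interior, the threshold is therefore exactly $\max_\Theta\rho^*$. Above it, the number of genes may grow exponentially in $n$, and the exponential order of the error cannot be improved. The case $\rho=0$ of (b) shows that no choice of estimator allows a plug-in method to recover the conclusion of Theorem~\ref{thm:old} on the whole matrix.

Part (a) follows from a stronger statement, in which nothing is assumed about the origin of the counts being split.

\begin{theorem}\label{thm:ref}
Fix $\Theta$, $\alpha\in(0,1]$, $\delta\in(0,1/2)$ and $L>0$. Let $Y_i\sim\NB(\alpha\mu_i,\alpha b)$, $i\le n_0$, be independent, where $(b,\mu_1,\dots,\mu_{n_0})$ has profile $\theta\in\Theta$. Let $x_1,\dots,x_{n_1}$ be any counts such that
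\[
n_1\le Ln_0\qquad\text{and}\qquad\sum_{i=1}^{n_1}J(x_i,b)\le(1-2\delta)\,n_0I_\alpha(\theta).
\]
Then the output of Algorithm~\ref{alg} is within total variation distance $Ce^{-cn_0}$ of $\bigotimes_iq_b(\cdot\mid x_i)$. The constants depend only on $\Theta,\alpha,\delta,L$ and $\epsilon_1,\dots,\epsilon_M$.
\end{theorem}

Since $J(x,b)$ is bounded in $x$, a control population of size proportional to $n_1$, sharing the parameters $b_j$, suffices to split $n_1$ cells with \emph{arbitrary} means. This covers size factors and continuous trajectories among the cells being split.

\subsection{The role of the assumption on the means}

Without a control population, can the cluster assumption be dropped? It cannot, even if we ask only for independence.

\begin{theorem}\label{thm:rigid}
Consider \eqref{eq:model} with unrestricted means.
\begin{enumerate}
\item[(a)] Let $(U,V)$ be drawn from $X$ by a rule that does not involve the parameters. Suppose that $U$ and $V$ are independent for all $(\mu,b)$ in a nonempty open subset of $(0,\infty)^{np+p}$. Then, for each $(i,j)$, at least one of the conditional laws of $U$ given $X=x$ and of $V$ given $X=x$ does not depend on $x_{ij}$.
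\item[(b)] Fix $\rho<1$, and let $b_j$ range over any two distinct values. For every sequence of procedures that withhold $\lceil\rho n\rceil$ cells, the supremum of \eqref{eq:err} over all means has lower limit at least $1/2$.
\end{enumerate}
\end{theorem}

In (a), the outputs may take values in any measurable spaces, and need not determine $X$. At most one of them can be informative about any given $\mu_{ij}$. Taking $n=p=1$ settles the negative binomial entry in the table of \cite{discussion}: the two-parameter family cannot be thinned.

\subsection{The role of the fractions $\epsilon_m$}

Theorem~\ref{thm:main} pays for the unknown overdispersion with cells. We can pay with molecules instead. Suppose now that $\epsilon_0=1-\sum_{m=1}^M\epsilon_m$ is positive. We split each count into $M+1$ parts, and call the part with fraction $\epsilon_0$ the \emph{reserve}. In this subsection, $\bar J$ refers to this $(M+1)$-way split, while \eqref{eq:err} involves only folds $1,\dots,M$.

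The reserve from one batch of cells is independent of that batch's other folds, so it can serve as the reference for the next batch. If the reserve supplies more information than the split consumes, then the batches can grow geometrically.

\begin{theorem}\label{thm:reserve}
\begin{enumerate}
\item[(a)] Suppose that $\bar J<I_{\epsilon_0}$ on $\Theta$. For every $n_0<n$, there is a procedure that withholds $n_0$ cells and has $\Err_n\le Cpe^{-cn_0}$. There is also a procedure that withholds no cells and has $\Err_n\le C\sqrt{p\log(np)/n}$ for $n\ge2$. In both cases, the folds sum to at most the observed counts, and the constants depend only on $\Theta$ and the fractions.
\item[(b)] The hypothesis of (a) holds whenever $\epsilon_0$ is close enough to one. At a profile with $k=1$, it is equivalent to
\begin{equation}\label{eq:budget}
\sum_{m=1}^MI_{\epsilon_m}(\theta)<I_1(\theta).
\end{equation}
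If the strict reverse inequality holds at an interior point of $\Theta$ with $k=1$, then every sequence of procedures that withhold $o(n)$ cells has $\liminf_n\Err_n>0$.
\end{enumerate}
\end{theorem}

Thus error $\eta$ is attained by withholding $O(\log(p/\eta))$ cells, however large $n$ is.

\section{Application to lowly expressed genes}\label{sec:example}

Consider a gene with $k=1$ and mean $\nu$, and put $\tau=\nu/(\nu+b)$. The scores for $\nu$ and $b$ are uncorrelated. Differentiating the log-likelihood twice gives, as $\nu\to0$,
\[
I_1(b,\nu)=\sum_{l\ge0}\frac{\Pr(X>l)}{(b+l)^2}-\frac\tau b=\frac{\tau^2}{2b(1+b)}+O(\tau^3),\qquad
I_\alpha(b,\nu)=\alpha^2I_1(\alpha b,\alpha\nu)=\frac{\alpha\tau^2}{2b(1+\alpha b)}+O(\tau^3).
\]
By additivity of information, $\bar J=\sum_mI_{\epsilon_m}-I_1$, where the sum is over all parts of the split.

For two folds with $\epsilon_1=\epsilon_2=1/2$, the threshold $\rho^*$ therefore tends to $b/\{2(1+b)\}$. For two folds of fraction $\epsilon$ each and a reserve, \eqref{eq:budget} becomes $\epsilon<1/(2+b)$ in the limit. For instance, when $b=1$, the limiting price is either one quarter of the cells or one third of the molecules.

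\section{Discussion}\label{sec:disc}

We have shown that the conclusion of Theorem~\ref{thm:old} can be recovered with unknown overdispersion, to exponential accuracy, and we have found the exact fraction of cells that this costs. The clusters never need to be recovered, so the circularity described in \cite{hivert} can be avoided when a gene's overdispersion is common to all clusters. Our results do not cover cluster-specific overdispersion.

The constants are not explicit, and the degree of the polynomial running time may be large, so Algorithm~\ref{alg} is not yet a practical tool. Three mathematical questions also remain. We do not know whether exponential accuracy is possible with a reserve and no withheld cells. We have proved the condition in Theorem~\ref{thm:reserve} to be sharp only for $k=1$. Finally, for continuous latent variables we need a control population, which might be replaced by pooling information across genes.

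\begin{thebibliography}{99}\small
\bibitem{amplification} B. Axelrod, S. Garg, V. Sharan and G. Valiant. Sample amplification: increasing dataset size even when learning is impossible. \emph{ICML}, 2020.
\bibitem{daniels} H. E. Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.}, 25:631--650, 1954.
\bibitem{gaussians} A. Dharamshi, A. Neufeld, L. L. Gao, J. Bien and D. Witten. Decomposing Gaussians with unknown covariance. arXiv:2409.11497, 2024.
\bibitem{generalized} A. Dharamshi, A. Neufeld, K. Motwani, L. L. Gao, D. Witten and J. Bien. Generalized data thinning using sufficient statistics. arXiv:2303.12931, 2023.
\bibitem{orth} A. Dharamshi, R. Zou and D. Witten. Testing hypotheses via orthogonalization. arXiv:2606.29732, 2026.
\bibitem{hivert} B. Hivert, D. Agniel, R. Thi\'ebaut and B. P. Hejblum. Practical limitations for real-life application of data fission and data thinning in post-clustering differential analysis. arXiv:2405.13591, 2024.
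\bibitem{hoeffding} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.
\bibitem{huber} M. Huber. Optimal linear Bernoulli factories for small mean problems. arXiv:1507.00843, 2015.
\bibitem{joe} H. Joe. Time series models with univariate margins in the convolution-closed infinitely divisible class. \emph{J. Appl. Probab.}, 33:664--677, 1996.
\bibitem{keane} M. S. Keane and G. L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 4:213--219, 1994.
\bibitem{fission} J. Leiner, B. Duan, L. Wasserman and A. Ramdas. Data fission: splitting a single data point. arXiv:2112.11079, 2021.
\bibitem{lou} M. Lou, G. Bresler and A. Pananjady. Computationally efficient reductions between some statistical models. arXiv:2402.07717, 2024.
\bibitem{tangent} K. Matsumoto. On the monotone metric of classical channel and distribution spaces: asymptotic theory. arXiv:1001.3547, 2010.
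\bibitem{cloning} K. Matsumoto. An asymptotic theory of cloning of classical state families. arXiv:1107.1090, 2011.
\bibitem{mendo} L. Mendo. An asymptotically optimal Bernoulli factory for certain functions that can be expressed as power series. arXiv:1612.08923, 2016.
\bibitem{nacu} \c{S}. Nacu and Y. Peres. Fast simulation of new coins from old. \emph{Ann. Appl. Probab.}, 15:93--115, 2005.
\bibitem{thinning} A. Neufeld, A. Dharamshi, L. L. Gao and D. Witten. Data thinning for convolution-closed distributions. arXiv:2301.07276, 2023.
\bibitem{discussion} A. Neufeld, A. Dharamshi, L. L. Gao, D. Witten and J. Bien. Discussion of ``Data fission: splitting a single data point''. arXiv:2409.03069, 2024.
\bibitem{nbcs} A. Neufeld, J. Popp, L. L. Gao, A. Battle and D. Witten. Negative binomial count splitting for single-cell RNA sequencing data. arXiv:2307.12985, 2023.
\bibitem{score} R. Perry, S. Panigrahi and D. Witten. Post-selection inference for penalized M-estimators via score thinning. arXiv:2601.13514, 2026.
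\bibitem{ransford} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.
\bibitem{vdv} A. W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.
\bibitem{wuyang} Y. Wu and P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. \emph{IEEE Trans. Inform. Theory}, 62:3702--3720, 2016.
\end{thebibliography}

\appendix

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:ref}}\label{app:main}

The positive constants $c$ and $C$ may change from line to line. They never depend on sample sizes, counts or splits. By enlarging $C$, it is enough to prove upper bounds on total variation for large samples.

\subsection{Preliminaries}\label{app:prelim}

We use two standard facts.

\emph{The two-constants theorem} \cite[Section 4.3]{ransford}. Let $\Omega\subset\mathbb C$ be a disc or an open rectangle, $E\subset\Omega$ a nondegenerate closed segment, and $K\subset\Omega$ a compact set. There is $\gamma\in(0,1]$ such that the following holds for all $\eta\le1$. If $f$ is holomorphic, $|f|\le B$ on $\Omega$, and $|f|\le\eta B$ on $E$, then $|f|\le\eta^\gamma B$ on $K$.

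\emph{Local asymptotic normality} \cite[Theorem 7.2 and Lemma 7.6]{vdv}. Suppose that a model $P_\theta$ has positive, continuously differentiable mass functions and a continuous information matrix $\mathcal I$. If $n'/n\to t$, then
\begin{equation}\label{eq:lan}
\TV\big(P_{\theta+h/\sqrt n}^{\otimes n'},P_\theta^{\otimes n'}\big)\to2\Phi(\sigma/2)-1,\qquad\sigma^2=t\,h^\top\mathcal I(\theta)h,
\end{equation}
where $\Phi$ is the standard normal distribution function.

Let $\ell(\zeta)=\log q_\zeta(z\mid x)$, continued analytically to $\Rea\zeta>0$. The identity $\sum_zq_\zeta(z\mid x)=1$ persists there.

\begin{lemma}\label{lem:dm}
On $\Rea\zeta\ge b_->0$, the derivatives $\ell''$ and $\ell'''$ are bounded uniformly in $x$, $z$ and the fractions. On $b\ge b_-$, the function $J(x,b)$ is bounded and Lipschitz in $b$, uniformly in $x$. For real $|t|\le1$,
\begin{equation}\label{eq:l1}
\sum_z|q_{b+it}(z\mid x)|\le\exp\{t^2J(x,b)/2+C|t|^3\}.
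\end{equation}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:ell}
\ell''(\zeta)=\sum_{0\le l<x}(\zeta+l)^{-2}-\sum_m\sum_{0\le l<z_m}(\zeta+l/\epsilon_m)^{-2}.
\end{equation}
Hence $|\ell''|\le(M+1)\sum_{l\ge0}(b_-+l)^{-2}$, and $\ell'''$ is bounded in the same way. Let $\E_b$ denote expectation under $q_b(\cdot\mid x)$. Then $J=\E_b(\ell')^2=-\E_b\ell''$ is bounded, and so is $\partial_bJ=-\E_b(\ell'''+\ell''\ell')$ by Cauchy--Schwarz. Since $\ell'(b)$ is real, the left side of \eqref{eq:l1} is
\[
\E_b\exp\{-t^2\ell''(b)/2+O(|t|^3)\}=1+t^2J/2+O(|t|^3).\qedhere
\]
\end{proof}

It follows that $\bar J$ is finite and continuous. It is positive because $q_b(\cdot\mid2)$ has nonzero derivative in $b$.

\begin{lemma}\label{lem:mix}
The map $\theta\mapsto P_{\theta,\alpha}$ is injective on $\bigsqcup_k\mathcal M_k$. The matrix $\mathcal I_\alpha(\theta)$ is positive definite and continuous in $(\theta,\alpha)$. The information matrix of $\min(Y,d-1)$, for $Y\sim P_{\theta,\alpha}$, converges to $\mathcal I_\alpha(\theta)$ as $d\to\infty$.
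\end{lemma}

\begin{proof}
Put $\tau_g=\nu_g/b$. Then $\E(1-u)^Y=\sum_gw_g(1+\tau_gu)^{-\alpha b}$, which continues analytically to $u>-1/\tau_k$. The location, order and coefficient of the blow-up at this endpoint determine $\tau_k$, $b$ and $w_k$. Subtracting that term and repeating proves injectivity.

The scores are bounded by $C(1+y)$ and the tails are exponential, both locally uniformly in $(\theta,\alpha)$. This gives continuity and permits differentiation under the sum. It also gives convergence under truncation, since the last bin contributes at most the tail of the series for $\mathcal I_\alpha$.

Finally, a direction $(\dot b,\dot\tau,\dot w)$ with zero score satisfies
\[
\sum_g(1+\tau_gu)^{-\alpha b}\Big\{\dot w_g-\alpha w_g\dot b\log(1+\tau_gu)-\frac{\alpha bw_g\dot\tau_gu}{1+\tau_gu}\Big\}=0\qquad(u>-1/\tau_k).
\]
As $u\downarrow-1/\tau_k$, the three terms with $g=k$ blow up at different rates, while the others stay bounded. Thus $\dot\tau_k=\dot b=\dot w_k=0$. Repeating for $g=k-1,\dots,1$ shows that the direction is zero.
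\end{proof}

\subsection{Sampling from a Poisson histogram}

The next proposition is the core of the argument.

\begin{proposition}\label{prop:core}
Let $a\in(0,1)^d$. Let $\beta$ be holomorphic near $a$ and real at real points, with $b_0=\beta(a)>0$. Put $v=\sum_la_l\{\partial_l\beta(a)\}^2$, and fix $\kappa_0\in(0,1)$ and $L>0$. There are $r,\varsigma,c,C>0$ with the following property. Suppose that
\[
n_1\le Ls,\qquad v\sum_{i=1}^{n_1}J(x_i,b_0)\le\kappa_0s,\qquad N_l\overset{\mathrm{ind.}}{\sim}\mathrm{Poisson}(s\lambda_l),\qquad|\lambda-a|\le r.
\]
Then Step 3 of Algorithm~\ref{alg}, with $D=\lfloor\varsigma s\rfloor$, has output within total variation distance $Ce^{-cs}$ of $\bigotimes_iq_{\beta(\lambda)}(\cdot\mid x_i)$.
\end{proposition}

\begin{proof}
Write $z=(z_1,\dots,z_{n_1})$, and set
\[
\Lambda_z(\zeta)=\sum_i\log q_\zeta(z_i\mid x_i),\qquad F_z=e^{\Lambda_z\circ\beta},\qquad\mathcal J=\sum_iJ(x_i,b_0)\le Cs.
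\]
On $\mathbb C^d$ we use the norm $\|\omega\|^2=\sum_l|\omega_l|^2/a_l$, so that $|\nabla\beta(a)\cdot\omega|^2\le v\|\omega\|^2$. Operations such as $\lambda e^{it}$ act coordinatewise. Let $p_\lambda(N)$ be the Poisson mass function, and fix $\kappa\in(\kappa_0,1)$.

We will choose small constants in the order $R,t_0,\eta,\eta_1,h,r$. Through Step 3, the constants $c$ and $C$ do not depend on $\eta$.

\medskip\noindent\emph{Step 1: growth bounds.}
For small $R$ and $\|\omega\|\le R$, we have $|\beta(a+\omega)-b_0|^2\le(v+CR)\|\omega\|^2$. By Lemma~\ref{lem:dm}, we can therefore fix $R$ so that
\begin{equation}\label{eq:G1}
\sum_z|F_z(a+\omega)|\le\exp\{\tfrac12(\mathcal J+CRs)(v+CR)\|\omega\|^2\}\le e^{\kappa s\|\omega\|^2/2}\qquad(\|\omega\|\le R).
\end{equation}
Call $z$ \emph{typical}, and write $z\in\mathcal T$, if
\[
|\Lambda_z'(b_0)|\le\eta s\qquad\text{and}\qquad|\Lambda_z''(b_0)+\mathcal J|\le\eta s.
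\]
For typical $z$, Taylor's theorem gives
\[
|\Lambda_z(\beta(a+\omega))-\Lambda_z(b_0)|\le s\{C\eta\|\omega\|+\tfrac12(\kappa_0+CR+C\eta)\|\omega\|^2\}.
\]
We take $R$ small enough that $\kappa_0+CR<\kappa$ here as well. Then, for all small $\eta$,
\begin{equation}\label{eq:G2}
e^{-Cs(\eta^2+\|\omega\|^2)}\le\frac{|F_z(a+\omega)|}{F_z(a)}\le e^{C\eta^2s}e^{\kappa s\|\omega\|^2/2}\qquad(z\in\mathcal T,\ \|\omega\|\le R).
\end{equation}

Now let $z$ have law $e^{\Lambda_z(b_0)}$. For small real $y$, we have $\sum_ze^{\Lambda_z(b_0+y)}=1$ and $|\Lambda_z''|\le Cs$, so $\E e^{y\Lambda_z'(b_0)}\le e^{Csy^2}$. Chernoff's bound for $\Lambda_z'$ and Hoeffding's inequality for $\Lambda_z''$ give $\Pr(z\notin\mathcal T)\le4e^{-c\eta^2s}$. Moreover,
\[
|e^{\Lambda_z(\zeta)-\Lambda_z(b_0)}|\le\exp\{|\zeta-b_0||\Lambda_z'(b_0)|+Cs|\zeta-b_0|^2\}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:G3}
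\sum_{z\notin\mathcal T}|F_z(a+\omega)|\le Ce^{-c\eta^2s+Cs\|\omega\|^2}\qquad(\|\omega\|\le R).
\end{equation}

\medskip\noindent\emph{Step 2: a Fourier formula.}
Set $\varsigma=\kappa R^2$. Let $f$ be holomorphic with $|f(a+\omega)|\le Be^{\kappa s\|\omega\|^2/2}$ for $\|\omega\|\le R$. By Cauchy's estimate on complex lines, the homogeneous Taylor term of degree $j$ obeys the same bound on this ball. That term is also at most $B(\|\omega\|/R)^je^{\varsigma s/2}$ everywhere. Since $y^j\le e^{\varsigma s(y^2-1)/2}$ for $y\ge1$ and $j\le D$, we obtain
\begin{align}
|f_D(a+\omega)|&\le(D+1)Be^{\kappa s\|\omega\|^2/2}&&(\omega\in\mathbb C^d),\label{eq:T1}\\
|(f-f_D)(a+\omega)|&\le2Be^{-\varsigma s/2}&&(\|\omega\|\le R/e).\label{eq:T2}
\end{align}
The identity $\sum_Np_\lambda(N)\hat f(N)=f_D(\lambda)$ extends to complex $\lambda$. Evaluate it at $\lambda e^{it}$ and invert the Fourier series. For every positive vector $\lambda$, this gives
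\begin{equation}\label{eq:fourier}
p_\lambda(N)\hat f(N)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}f_D(\lambda e^{it})\exp\Big\{s\sum_l\lambda_l(e^{it_l}-1)-iN\cdot t\Big\}\,dt.
\end{equation}
Put $u=\lambda(e^{it}-1)$, so that $\Rea u_l=-|u_l|^2/(2\lambda_l)$. Choose $\xi_0>0$ with $\kappa(1+\xi_0)^2<1$. For $\lambda$ in a fixed neighborhood of $a$, we have
\[
\Rea\sum_lu_l\le-\frac{\|u\|^2}{2(1+\xi_0)},\qquad\|\lambda e^{it}-a\|^2\le(1+\xi_0)\|u\|^2+C\|\lambda-a\|^2,\qquad\|u\|\ge c|t|.
\]
By \eqref{eq:T1}, the integrand in \eqref{eq:fourier} then has modulus at most
\begin{equation}\label{eq:bound}
(D+1)B\exp\{Cs\|\lambda-a\|^2-cs|t|^2\}.
\end{equation}

\medskip\noindent\emph{Step 3: positivity.}
We claim that, for small $\eta$ and large $s$, we have $\hat F_z(N)>0$ whenever $z\in\mathcal T$ and $\|N/s-a\|\le\eta$. The left side of \eqref{eq:fourier} has the sign of $\hat f(N)$ for every $\lambda$, so we may choose $\lambda$ to suit $z$ and $N$.

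Let $f=F_z/F_z(a)$. By \eqref{eq:G2}, we may take $B=e^{C\eta^2s}$. Define
\[
S(\xi)=s^{-1}\{\Lambda_z(\beta(ae^\xi))-\Lambda_z(b_0)\}+\sum_l(a_le^{\xi_l}-N_l\xi_l/s).
\]
This function is holomorphic and uniformly bounded on a fixed neighborhood of zero. Its derivatives are therefore uniformly bounded on a smaller one. With $g_l=a_l\partial_l\beta(a)$, typicality gives
\[
|\nabla S(0)|\le C\eta,\qquad\nabla^2S(0)=\operatorname{diag}(a)-(\mathcal J/s)gg^\top+O(\eta).
\]
Since $gg^\top\preceq v\operatorname{diag}(a)$, the Hessian is at least $(1-\kappa_0)\operatorname{diag}(a)-O(\eta)$. Hence $S$ is uniformly strongly convex on a fixed real ball, and has a real critical point $\xi^*$ with $|\xi^*|\le C\eta$.

Take $\lambda=ae^{\xi^*}$ and $H=\nabla^2S(\xi^*)$. The eigenvalues of $H$ lie in $[c,C]$, and
\[
S(\xi^*+it)-S(\xi^*)=-\tfrac12t^\top Ht+O(|t|^3).
\]
Fix $t_0<\pi$, independently of the small number $\eta$, so that for $|t|\le t_0$ this expression has real part at most $-c|t|^2$ and $\|\lambda e^{it}-a\|\le R/e$. With $f$ in place of $f_D$, the part of the integral in \eqref{eq:fourier} over $|t|\le t_0$ equals
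\[
f(\lambda)\int_{|t|\le t_0}e^{s\{S(\xi^*+it)-S(\xi^*)\}}dt=f(\lambda)s^{-d/2}\{(2\pi)^{d/2}(\det H)^{-1/2}+O(s^{-1/2})\}.
\]
The error term is uniform, because the integrand differs from $e^{-st^\top Ht/2}$ by at most $Cs|t|^3e^{-cs|t|^2}$. The integral is real by conjugate symmetry. By \eqref{eq:G2}, the displayed quantity is at least $cs^{-d/2}e^{-C\eta^2s}$.

By \eqref{eq:T2} and \eqref{eq:bound}, restoring $f_D$ and the region $|t|>t_0$ changes it by at most
\[
C(D+1)e^{C\eta^2s}\big(e^{-\varsigma s/2}+e^{-ct_0^2s}\big).
\]
For small $\eta$ and large $s$, this is less than the main term. The claim follows, and we now fix $\eta$.

\medskip\noindent\emph{Step 4: the negative mass.}
Let $\mathcal N=\{N:\|N/s-a\|\le\eta_1\}$, where $\eta_1\le\eta$. Fix $N\in\mathcal N$, and apply Step 2 to
\[
f=\sum_{z\notin\mathcal T}\operatorname{sign}\{\hat F_z(N)\}F_z,\qquad\lambda=N/s.
\]
By \eqref{eq:G1}, we may take $B=1$. By \eqref{eq:G3} and \eqref{eq:T2}, we have $|f_D|\le Ce^{-cs}$ on a fixed ball around $a$. There is thus a $t_1>0$ such that, for all small $\eta_1$, the integrand in \eqref{eq:fourier} is at most $Ce^{-cs}$ on $|t|\le t_1$. On $|t|>t_1$, \eqref{eq:bound} gives a bound of the same form once $\eta_1$ is small enough. Stirling's formula gives $p_{N/s}(N)\ge cs^{-d/2}$. Together with Step 3, this shows that
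\[
\Delta(N):=\sum_z\max\{-\hat F_z(N),0\}\le\sum_{z\notin\mathcal T}|\hat F_z(N)|=\hat f(N)\le Ce^{-cs}\qquad(N\in\mathcal N).
\]

Let $T(\cdot\mid N)$ be the law produced by the sequential draws, and write $y^+=\max(y,0)$. We have $\hat F_{z_1,\dots,z_{i-1}}^+\le\sum_{z_i}\hat F^+_{z_1,\dots,z_i}$, so induction on $i$ gives $T(z\mid N)\le\hat F_z(N)^+$. Since $\sum_z\hat F_z=1$, the upper bound has total mass $1+\Delta(N)$. Hence
\begin{equation}\label{eq:close}
\sum_z|T(z\mid N)-\hat F_z(N)|\le2\Delta(N)\le Ce^{-cs}\qquad(N\in\mathcal N).
\end{equation}

\medskip\noindent\emph{Step 5: the remaining histograms.}
Now let $\lambda$ be the true value. For a set $E$ of splits, let $f=\sum_{z\in E}F_z$; again $B=1$. Given $N$, put $\lambda_l'=\lambda_l\exp\{h\operatorname{sign}(N_l-s\lambda_l)\}$, where $h$ is small. Then
\[
p_\lambda(N)/p_{\lambda'}(N)\le\exp(-h|N-s\lambda|_1+Csh^2).
\]
Applying \eqref{eq:fourier} and \eqref{eq:bound} at $\lambda'$, with $r\le h$, gives
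\[
p_\lambda(N)|\hat f(N)|\le(D+1)\exp(-h|N-s\lambda|_1+Csh^2).
\]
For small $r$ and $N\notin\mathcal N$, we have $|N-s\lambda|_1\ge c\eta_1s$. Choose $h$ small compared with $\eta_1$. Since $\sum_Ne^{-h|N-s\lambda|_1/2}$ is bounded uniformly in $s$, we obtain $\E[|\hat f(N)|;N\notin\mathcal N]\le Ce^{-cs}$. Taking $E$ to be the set of all splits gives $\Pr(N\notin\mathcal N)\le Ce^{-cs}$.

These two bounds, \eqref{eq:close}, \eqref{eq:T2} and the identity $\E\hat f(N)=f_D(\lambda)$ yield $|\E T(E\mid N)-f(\lambda)|\le Ce^{-cs}$, uniformly in $E$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ref}}\label{app:ref}

\emph{Random labels.}
Let $\Theta'$ be a compact neighborhood of $\Theta$. We first prove the bound when the $Y_i$ are i.i.d.\ from $P_{\theta,\alpha}$ with $\theta\in\Theta'$, under the weaker condition
\begin{equation}\label{eq:weak}
\sum_iJ(x_i,b)\le(1-\delta)n_0I_\alpha(\theta).
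\end{equation}

Fix $\theta^0\in\Theta'$, with overdispersion $b_0$. Let $\lambda(\theta)$ be the vector of probabilities of the $d$ bins, and let $\dot\lambda$ be its Jacobian at $\theta^0$. Put $a=\lambda(\theta^0)$ and $W=\dot\lambda^\top\operatorname{diag}(a)^{-1}$. The matrix $W\dot\lambda$ is the information in the binned count. By Lemma~\ref{lem:mix}, we can choose $d$ so that this matrix is invertible and
\[
[(W\dot\lambda)^{-1}]_{bb}\le\{(1-\delta/4)I_\alpha(\theta^0)\}^{-1}.
\]
The analytic map $\theta\mapsto W\lambda(\theta)$ has a local analytic inverse $\Psi$. Let $\beta(\lambda)$ be the $b$-coordinate of $\Psi(W\lambda)$. Then $\beta(\lambda(\theta))=b$ near $\theta^0$. The chain rule shows that the quantity $v$ in Proposition~\ref{prop:core} equals $[(W\dot\lambda)^{-1}]_{bb}$.

By Lemmas~\ref{lem:dm} and~\ref{lem:mix}, for $\theta$ near $\theta^0$, condition \eqref{eq:weak} implies $\sum_iJ(x_i,b_0)\le(1-3\delta/4)n_0I_\alpha(\theta^0)$. Proposition~\ref{prop:core} therefore applies throughout an open neighborhood of $\theta^0$, with $2L$ in place of $L$ and
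\[
\kappa_0=(1-3\delta/4)/(1-\delta/4)^2<1.
\]
Finitely many such neighborhoods cover $\Theta'$. Their tuples $(d,a,D,\beta)$ form the list in Algorithm~\ref{alg}.

By Lemma~\ref{lem:mix} and compactness, the distance $\|P_{\theta,\alpha}-P_{\theta',\alpha}\|_{\ell^2}$ induces the topology of $\Theta'$. Hence there is a $\varrho>0$ such that every ball of radius $\varrho$ lies in one member of the cover. In Step 1 of the algorithm, we find the profile closest in this distance to the empirical mass function. We then select a member that contains the ball around that profile.

From $n'$ independent counts, the empirical mass function has mean squared $\ell^2$ error at most $1/n'$. By the bounded differences inequality, the selected member contains $\theta$ except with probability $Ce^{-cn_0}$. The Poisson number in Step 2 exceeds the available counts with probability at most $Ce^{-cn_0}$. With an unlimited supply of counts, $N$ would have independent Poisson coordinates and would be independent of Step 1. Proposition~\ref{prop:core} completes this case.

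\medskip\noindent\emph{Fixed labels.}
Let $\theta=(b,\nu,w)\in\Theta$ satisfy the hypotheses of the theorem. If $k=1$, we are done. Otherwise, fix a set $E$ of splits. Let $H(y)$ be the probability that the algorithm's output lies in $E$, given the ordered reference sample $y$, minus the probability of $E$ under $\bigotimes_iq_b(\cdot\mid x_i)$. Then $|H|\le1$.

Under i.i.d.\ sampling from $P_{\theta,\alpha}$, let $\mathbf n\in\mathbb Z^k$ count the latent labels. The randomly ordered sample in the theorem has the law of $Y$ given $\mathbf n=n_0w$. It therefore suffices to bound $\E[H(Y)\mid\mathbf n=n_0w]$. Define the entire function
\[
G(u)=\E\big[H(Y)e^{u\cdot\mathbf n}\big],\qquad u\in\mathbb C^k.
\]
On the polydisc $\max_g|u_g|<r_0$, we have $|G|\le e^{r_0n_0}$.

For real $u$, the factor $e^{u\cdot\mathbf n}$ tilts the weights to be proportional to $w_ge^{u_g}$. This changes neither $b$ nor the target law. If $r_0$ is small, uniformly over $\Theta$, then the tilted profile lies in $\Theta'$ and satisfies \eqref{eq:weak}. So $|G(u)|\le Ce^{-cn_0}e^{r_0n_0}$ at real points of the polydisc, with $c$ independent of $r_0$.

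Apply the two-constants theorem to one coordinate at a time. By scaling, its exponent $\gamma$ does not depend on $r_0$, and we obtain
\[
|G(u)|\le e^{r_0n_0}(Ce^{-cn_0})^{\gamma^k}\qquad(\max_g|u_g|\le r_0/2).
\]
Choose $r_0<c\gamma^k/2$, so that this is exponentially small.

We next bound $G(it)$ for all real $t$. Its modulus is unchanged when a constant is added to every $t_g$, so we may assume that $t_1=0$ and $t\in[-\pi,\pi]^k$. The case $\max_g|t_g|\le r_0/2$ has been treated. In the other case, writing $P_g$ for the component mass functions,
\[
|G(it)|\le\Big(\sum_y\Big|\sum_gw_ge^{it_g}P_g(y)\Big|\Big)^{n_0}\le(1-c)^{n_0}.
\]
Indeed, every $w_gP_g(0)$ is bounded below on $\Theta$, so the triangle inequality loses a fixed amount at $y=0$.

The quantity $\E[H(Y);\mathbf n=n_0w]$ is a Fourier coefficient of $G(it)$, and is therefore at most $Ce^{-cn_0}$ in absolute value. Finally, $n_0w$ is a mode of the multinomial law of $\mathbf n$, so it has probability at least $(n_0+1)^{-k}$. Dividing completes the proof. \qed

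\subsection{Proof of Theorem~\ref{thm:main}}

We isolate a step that will be used again for Theorem~\ref{thm:reserve}.

\begin{lemma}\label{lem:step}
Consider a gene with profile $\theta\in\Theta$. Let $A$ and $B$ be uniformly random disjoint sets of cells, with sizes $n_0$ and $n_1\le Ln_0$. Suppose that $n_1\bar J(\theta)\le(1-3\delta)n_0I_\alpha(\theta)$, where $0<\delta<1/3$. Given $A$ and $B$, let the reference counts $Y_i\sim\NB(\alpha\mu_i,\alpha b)$, $i\in A$, be independent of each other and of the counts $X_i$, $i\in B$. Then Algorithm~\ref{alg} can split the latter so that the expected total variation distance from the law in Theorem~\ref{thm:old} is at most $Ce^{-cn_0}$.
\end{lemma}

\begin{proof}
Fix a small $\eta>0$. We use Hoeffding's inequalities, for independent summands and for sampling without replacement \cite{hoeffding}, together with the boundedness of $J$. Except with probability $Ce^{-cn_0}$, the frequencies in $A$ are within $\eta$ of $w$, and
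\[
\sum_{i\in B}J(X_i,b)\le n_1\bar J(\theta)+\eta n_0.
\]
For small $\eta$, the hypotheses of Theorem~\ref{thm:ref} then hold, with a compact neighborhood of $\Theta$ in place of $\Theta$. Apply that theorem conditionally on $A$, $B$ and $(X_i)_{i\in B}$. Then average, and use Theorem~\ref{thm:old}.
\end{proof}

\noindent\emph{Part (a).}
The hypothesis says that $(1-\rho)\bar J<\rho I_1$ on $\Theta$. By compactness, Lemma~\ref{lem:step} applies with $\alpha=1$, $B=A^c$ and a fixed $\delta$. Given $A$, the outputs for different genes are independent, so their errors add.

\medskip
For the lower bounds we may take $p=1$. Additional genes with fixed parameters supply only independent randomness.

\medskip\noindent\emph{Part (b).}
Let $e_b$ be the coordinate vector for $b$. Put $h=\mathcal I_1(\theta)^{-1}e_b$ and $\theta_n=\theta+h/\sqrt n$. Draw the cell labels i.i.d.\ under either $\theta$ or $\theta_n$. The resulting profile lies in $\Theta$ with probability tending to one.

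By convexity of total variation, the output is then within $\Err_n+o(1)$ of $n-\lceil\rho n\rceil$ i.i.d.\ draws from $P_{\theta,1}(x)q_b(z\mid x)$, and similarly under $\theta_n$. This model has information $\mathcal I_1+\bar Je_be_b^\top$. The input consists of $n$ i.i.d.\ draws from the mixture. The two values of $\sigma^2$ in \eqref{eq:lan} are
\[
\sigma_{\rm in}^2=1/I_1,\qquad\sigma_{\rm out}^2=(1-\rho)(1/I_1+\bar J/I_1^2).
\]
The inequality $\sigma_{\rm out}>\sigma_{\rm in}$ is equivalent to $\rho<\rho^*(\theta)$. A procedure cannot increase total variation distance, so
\[
\liminf_n\Err_n\ge\Phi(\sigma_{\rm out}/2)-\Phi(\sigma_{\rm in}/2)>0.
\]

\medskip\noindent\emph{Part (c).}
Fix labels whose frequencies approach those of an interior profile. There are two values $b\ne b'$, and an interval of $t$ around one, such that the means $t\nu_g$ give profiles in $\Theta$ for all large $n$.

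On the cells outside $A$, let $x=(2,0,\dots,0)$. Let $z$ be the split of $x$ that places one molecule in each of the first two folds. Its target probability is $q_b=2\epsilon_1\epsilon_2b/(b+1)$. Let $T_A(z\mid x,y)$ be the procedure's probability of $z$ when the withheld counts are $y$. Define
\[
g_b(t)=\E_A\sum_yT_A(z\mid x,y)\prod_{i\in A}\NB(y_i;t\mu_i,b)-q_b,
\]
where $\mu_i$ is the mean at $t=1$. The output $z$ can arise only from the counts $x$, which have probability at least $e^{-Cn}$. Hence $|g_b(t)|\le e^{Cn}\Err_n$ on the interval.

For complex $\tau=t\mu_i/b$ with $\Rea\tau>-1/2$, we have $\sum_y|\NB(y;t\mu_i,b)|=(|1+\tau|-|\tau|)^{-b}$. Thus $g_b$ is holomorphic and bounded by $e^{Cn}$ on a fixed rectangle around $[0,2]$. The two-constants theorem gives $|g_b(0)|\le e^{Cn}\Err_n^\gamma$, and likewise for $b'$.

At $t=0$, the withheld counts all vanish, whatever the overdispersion. Therefore $g_b(0)-g_{b'}(0)=q_{b'}-q_b$, which is a nonzero constant. The lower bound follows. \qed

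\section{Proofs of Theorems~\ref{thm:rigid} and~\ref{thm:reserve}}\label{app:other}

\subsection{Proof of Theorem~\ref{thm:rigid}}

\emph{Part (a).}
For events $E$ and $E'$, let $\phi(x)$, $\psi(x)$ and $\chi(x)$ be the conditional probabilities, given $X=x$, of $\{U\in E\}$, of $\{V\in E'\}$, and of their intersection. Independence gives
\begin{equation}\label{eq:indep}
\E\chi(X)=\E\phi(X)\,\E\psi(X).
\end{equation}
With $\tau_{ij}=\mu_{ij}/(\mu_{ij}+b_j)$, the mass function of $X_{ij}$ is $(b_j)_x\tau_{ij}^x(1-\tau_{ij})^{b_j}/x!$. Since $|(b)_x|\le(|b|)_x$, each expectation is holomorphic on $\{|\tau_{ij}|<1\}\times\mathbb C^p$. By the identity theorem, \eqref{eq:indep} holds on this whole domain.

Let $r$ be a positive integer. Put $b_j=-r$ and $\tau_{ij}=-\pi_{ij}/(1-\pi_{ij})$, where $0<\pi_{ij}<1/2$. The mass function becomes that of $\mathrm{Binomial}(r,\pi_{ij})$. So \eqref{eq:indep} also holds for independent binomial entries. It is then an identity between polynomials in $\pi$, and each expectation has degree at most $r$ in every variable.

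Fix an entry $e=(i,j)$, and let $\Delta$ be the forward difference in that entry. In the binomial model, the coefficient of $\pi_e^l$ in $\E\phi$ is $\binom rl\E\Delta^l\phi(0,X_{-e})$. The Bernstein polynomials are linearly independent. This coefficient therefore vanishes identically if and only if $\Delta^l\phi(0,x')=0$ for every $x'$ with entries in $\{0,\dots,r\}$.

Suppose that the conditional law of $U$ depends on $x_e$. Choose $E$ and $x'$ so that $\phi(\cdot,x')$ is not constant. Being bounded, it is not a polynomial, so $\Delta^r\phi(0,x')\ne0$ for infinitely many $r$. For each such $r$ exceeding the entries of $x'$, the polynomial $\E\phi$ has degree exactly $r$ in $\pi_e$. By \eqref{eq:indep}, the polynomial $\E\psi$ cannot involve $\pi_e$. Thus $\psi$ does not depend on $x_e$ within $\{0,\dots,r\}^{np}$. Letting $r\to\infty$ proves the claim, since $E'$ was arbitrary.

\medskip\noindent\emph{Part (b).}
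Take $p=1$, and let $b<b'$ be the two values. A $\mathrm{Gamma}(b)$ variable is the product of independent $\mathrm{Gamma}(b')$ and $\mathrm{Beta}(b,b'-b)$ variables. By the Poisson--gamma representation, the following two models give the same law for $X$:
\begin{itemize}
\item overdispersion $b$, with all means equal to one;
\item overdispersion $b'$, with i.i.d.\ means distributed as $(b'/b)\,\mathrm{Beta}(b,b'-b)$.
\end{itemize}
The output thus has the same law in both models. The averaged targets are i.i.d.\ samples from $P(x)q_b(z\mid x)$ and from $P(x)q_{b'}(z\mid x)$, where $P=\NB(1,b)$. These laws differ, so the distance between the targets tends to one. The triangle inequality finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:reserve}}

\emph{Part (a), with withheld cells.}
Choose $\gamma\in(0,1)$ such that $(1+\gamma)\bar J<I_{\epsilon_0}$ and $\gamma\bar J<I_1$ on $\Theta$. Partition the cells at random into batches of sizes
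\[
|B_0|=n_0,\qquad|B_1|=\lfloor\gamma n_0\rfloor,\qquad|B_{t+1}|=\lfloor(1+\gamma)|B_t|\rfloor\quad(t\ge1),
\]
truncating the last batch. We may assume that $n_0$ is large, so that the sizes strictly increase from $B_1$ until the truncation.

Withhold $B_0$, and use it as the reference to split $B_1$ into $M+1$ parts. For $t\ge1$, use the reserve of $B_t$ as the reference to split $B_{t+1}$, with $\alpha=\epsilon_0$. Then discard that reserve.

After stage $t$, the state consists of the retained folds so far, the reserve of $B_t$, and the counts of the later batches. Call the state \emph{ideal} if all of its entries are independent with the intended negative binomial laws. The next stage reads only the reserve of $B_t$ and the counts of $B_{t+1}$. In the ideal state, these are independent of everything else. By Lemma~\ref{lem:step}, the stage sends the ideal state to within $Cpe^{-c|B_t|}$ of the next ideal state, on average over the partition. Total variation contracts under each stage, so the total error is at most
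\[
Cp\sum_te^{-c|B_t|}\le Cpe^{-c'n_0},
\]
where the sum omits the last batch and $c'>0$.

\medskip\noindent\emph{Part (a), with no withheld cells.}
For each gene, let $\hat\theta\in\Theta$ minimize the $\ell^2$ distance between $P_{\hat\theta,1}$ and the empirical mass function of all $n$ counts. The latter has mean $P_{\theta,1}$ and mean squared error at most $1/n$, also when the labels are fixed.

On $\Theta$, the parameter $b$ is a Lipschitz function of $P_{\theta,1}$. For nearby pairs, this follows from the finitely many representations $b=\beta(\lambda(\theta))$ in Appendix~\ref{app:ref}. For other pairs, it follows from boundedness. Hence $\E(\hat b_j-b_j)^2\le C/n$.

Split $B_0$ into $M+1$ parts using $q_{\hat b_j}$. Then run the batch scheme, with the reserve of $B_0$ as the first reference. By Lemma~\ref{lem:dm},
\[
\mathrm{KL}\{q_b(\cdot\mid x)\,\|\,q_{\hat b}(\cdot\mid x)\}\le C(\hat b-b)^2\qquad\text{uniformly in }x.
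\]
The joint law of $X$ and the splits of $B_0$ is therefore within Kullback--Leibler divergence $Cpn_0/n$ of its ideal law. Pinsker's inequality and the preceding argument give
\[
\Err_n\le C\sqrt{pn_0/n}+Cpe^{-cn_0}.
\]
Take $n_0=\lceil C_1\log(np)\rceil$ with $C_1$ large. If this exceeds $n$, the claimed bound is trivial.

\medskip\noindent\emph{Part (b).}
Let $\epsilon_0\to1$. For fixed $x$, the whole count goes to the reserve with probability tending to one, and on that event \eqref{eq:ell} tends to zero. Both limits are uniform for $b$ in compact sets. Since $\ell''$ is bounded and the laws $P_{\theta,1}$ are tight, $\bar J\to0$ uniformly on $\Theta$. Meanwhile, $I_{\epsilon_0}\to I_1>0$ uniformly, by Lemma~\ref{lem:mix}.

When $k=1$, the score for $\nu$ is proportional to the centered count. Its covariance with the score for $b$ is zero, because the mean does not depend on $b$. Thus $I_\alpha=[\mathcal I_\alpha]_{bb}$. Computing the information in the $M+1$ parts in two ways gives
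\[
I_1+\bar J=\sum_{m=0}^MI_{\epsilon_m},
\]
which proves the equivalence with \eqref{eq:budget}.

For the converse, repeat the proof of Theorem~\ref{thm:main}(b) with $h=e_b$. Now $\sigma_{\rm in}^2=I_1$ and $\sigma_{\rm out}^2=\sum_{m=1}^MI_{\epsilon_m}$, so the strict reverse of \eqref{eq:budget} forces $\liminf_n\Err_n>0$. \qed

\end{document}
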